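\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathrm{en}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Existence and width of the fan at a hyperbolic umbilic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jard\'on-Kojakhmetov, Kuehn and Steinert showed, for a model system and a set of initial conditions that shrinks to a point, that attracting slow manifolds fan out at a hyperbolic umbilic. We describe the transition on a full neighborhood, independent of $\eps$, and for an arbitrary metric. Trajectories fan out if and only if the quadratic part of the fast field has more than one invariant line. This disproves a conjecture of those authors. When there are three invariant lines, the fanning trajectories form a single strip, whose width we determine. For the model system it has order $\eps$ in the middle of the strip, grows cubically on one side, and is exponentially small on the other, with an explicit rate given by a canard.
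\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

This article concerns the fast-slow system
\begin{equation}\label{sys}
\begin{pmatrix}x'\\y'\end{pmatrix}
=G\begin{pmatrix}x^2+ay+b\\y^2+ax+c\end{pmatrix}+\eps f,
\qquad (a,b,c)'=\eps\,(g_a,g_b,g_c)
\end{equation}
near the origin, for $0<\eps\ll1$. The functions $f,g$ may depend on all variables and on $\eps$. The matrix $G$ depends on $(x,y,a,b,c)$, and $G_0=G(0)$ is symmetric and positive definite. All data are smooth, by which we mean of sufficiently high finite class. The vector multiplying $G$ is the gradient of
\[
V=\tfrac13(x^3+y^3)+axy+bx+cy,
\]
the universal unfolding of the hyperbolic umbilic. The factor $G$ records the metric, which is distorted when a potential is brought into this form.

Takens \cite{Ta} listed the hyperbolic umbilic among the generic singularities of constrained equations with three slow variables. The passage for $\eps>0$ is well understood at folds \cite{KS}, cusps \cite{BKK,JBR} and folded singularities \cite{SW}. Related degeneracies arise in coupled oscillators \cite{KP,GLR}. For the hyperbolic umbilic, the only transition theorem we know is that of Jard\'on-Kojakhmetov, Kuehn and Steinert \cite[Theorem 1.2]{JKS}. They take $G\equiv I$ and assume
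\begin{equation}\label{hyp}
B_0:=g_b(0)>0,\qquad C_0:=g_c(0)>0.
\end{equation}
They construct subsets of the attracting slow manifold, shrinking to a point as $\eps\to0$, whose trajectories leave with $a=O(\eps^{1/3})$ and $b,c=O(\eps^{2/3})$ and spread over a whole quadrant of the $(x,y)$-plane. Their proof perturbs two uncoupled Riccati equations, and so needs $a/\eps^{1/3}$ to be small. The size of the set of fanning trajectories is not determined there. Our aim is to remove the restrictions on the initial conditions and on $G$, and to find this size.

Under \eqref{hyp}, a distinguished slow trajectory $\sigma$ on the attracting sheet runs into the origin. For small fixed $\nu>0$, let $p$ be its intersection with $\Delta^\en=\{y=-\nu\}$. In \eqref{alphamu} we define two smooth functions $\alpha,\mu$ of the slow variables of a point $q$ near $p$. They vanish on $\sigma$, and they are coordinates on the intersection of $\Delta^\en$ with an attracting slow manifold $\mathcal S^a_\eps$. To first order, $\alpha$ is the value of $a$ with which the trajectory arrives near the umbilic, and $\mu$ is proportional to the value of $C_0b-B_0c$. Put
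\[
\rho_0=|\alpha|+\eps^{1/3},\qquad \rho=\rho_0+|\mu|^{1/2},\qquad \alpha_-=\max(-\alpha,0).
\]

Let $N\in\{1,2,3\}$ be the number of lines through the origin that are invariant under the field $G_0(x^2,y^2)^T$. Lemma \ref{nf} attaches to $G_0$ a number $k>0$ and adapted fast coordinates $u,v$, linear in $x,y,a$. For $G_0=I$ we have
\[
N=3,\qquad k=1,\qquad u=\tfrac12(x-y),\qquad v=\tfrac12(x+y+a).
\]
The exit section is $\Delta^\ex=\{\ell(x,y)=\nu\}$, where $\ell=v|_{a=0}$. Let $J\subset\Delta^\ex\cap\{a=b=c=0\}$ be its intersection with the local unstable set of the origin for the fast subsystem. We parametrize $J$ by $w=u/v$, and write $\theta$ for the value of $w$ at which a trajectory meets $\Delta^\ex$.

Finally, let $\Omega_\pm=\sqrt{B_0}/C_0\pm\sqrt{C_0}/B_0$ and
\begin{equation}\label{rate}
\A=\int_0^{\Omega_+/2}\lambda_{\max}\left(G_0
\begin{pmatrix}2r\sqrt{B_0}-B_0/C_0&-1\\-1&2r\sqrt{C_0}-C_0/B_0\end{pmatrix}\right)(\Omega_+-2r)\,dr,
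\end{equation}
where $\lambda_{\max}$ denotes the larger eigenvalue. This number is positive.

\begin{thm}[Transition on a full neighborhood]\label{main}
Assume \eqref{hyp}. There are a neighborhood $U\subset\R^5$ of $p$ and constants $\eps_0,K>0$ such that, for $0<\eps<\eps_0$, the flow of \eqref{sys} defines a smooth transition map $\Pi_\eps\colon U\to\Delta^\ex$ with the following properties.
\begin{enumerate}[(1)]
\item The slow coordinates of $\Pi_\eps(q)$ satisfy $|a|+|b|^{1/2}+|c|^{1/2}\le K\rho$. If $G_0=I$, this quantity is also at least $\rho/K$.
\item The set of limit points of $\Pi_\eps(q)$ as $(q,\eps)\to(p,0)$ is exactly $J$. If $N=1$, then $J$ is a point. If $N\ge2$, then $J$ is a segment with end points $j_-<j_+$, and $\Pi_\eps(q)\to j_\pm$ whenever in addition $\mu/\rho_0^2\to\pm\infty$.
\item Let $N=3$. Fix a nondegenerate compact interval $J'\subset(j_-,j_+)$, numbers $0<\A_-<\A<\A_+$, and $K_*>0$. After shrinking $U,\eps_0$ and enlarging $K$, the following holds. Consider a $C^1$ curve $q(\mu)$ in $U$ on which $\alpha$ is constant, parametrized by $\mu$ over an interval containing $[-K\rho_0^2,K\rho_0^2]$, with $|dq/d\mu|\le K_*$. Then $R_\eps=\{\mu:\theta\in J'\}$ is a single interval contained in $[-K\rho_0^2,K\rho_0^2]$, the map $\theta\colon R_\eps\to J'$ is an increasing diffeomorphism, and
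\begin{equation}\label{width}
K^{-1}\rho_0^{2k+1}e^{-\A_+\alpha_-^3/\eps}\le|R_\eps|\le K\rho_0^{2k+1}e^{-\A_-\alpha_-^3/\eps}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
Part (3) applies to the curves $\alpha=\text{const}$ in $\Delta^\en\cap\mathcal S^a_\eps$. For the system of \cite{JKS}, the fanning trajectories thus form a strip whose width has order $\eps+\alpha^3$ for $\alpha\ge0$, and order $\eps$ for $\alpha=O(\eps^{1/3})$. As $\alpha\to0$ with $\alpha/\eps^{1/3}\to-\infty$, the width is $|\alpha|^3\exp(-(\A+o(1))|\alpha|^3/\eps)$. If moreover $B_0=C_0$, then $\A=2/(3B_0)$.
\end{remark}

\begin{remark}
It was conjectured in \cite[Section 2.5]{JKS} that the germ $y^3+yx^2$ also produces a fan. Part (2) shows that it does not; see section \ref{further}.
\end{remark}

\begin{proof}[Sketch of the proof]
We use the blow-up weights and the rotated exit chart of \cite{JKS}, but take $\rho$ as the radial scale. Every sequence of trajectories then has a limit on the blow-up sphere, and it suffices to study these limits. The main task is to show that $d\theta/d\mu$ is positive, and to find its size, at every fanning trajectory. If $\rho$ is comparable to $\eps^{1/3}$, the variational equation along the limit is monotone, which gives transversality for every strength of the coupling. Otherwise the limit is again singular. We show that it is either one particular jump at a fold, or the canard of a folded saddle followed to its very end. These two cases give the two sides of the strip.
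\end{proof}

Section \ref{metric} introduces the adapted coordinates. Sections \ref{slow} and \ref{fast} treat the two singular limits. Section \ref{blow} contains the estimates for $\eps>0$ and the proof of Theorem \ref{main}. Section \ref{further} collects consequences and the cases left open.

\section{The hyperbolic umbilic singularity and the metric}\label{metric}

\subsection{The choice of \eqref{sys}}
Consider a fast-slow system whose fast field at $\eps=0$ is a gradient for some Riemannian metric. Suppose that its potential is a versal three-parameter unfolding of a hyperbolic umbilic, and that any further fast directions $\tilde z$ are attracting. In suitable fibered coordinates the potential is $V-|\tilde z|^2$, up to a function of the slow variables \cite[Section 2.5]{JKS}. The fast field is the Euclidean gradient multiplied by a positive definite symmetric matrix $\tilde G$. With two fast variables, this is \eqref{sys}.

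With more fast variables, a center manifold contains the critical manifold, and so has the form $\tilde z=T\nabla V+O(\eps)$. Invariance gives $2\tilde G_{22}T=\tilde G_{21}$ at the origin. The reduced system is again \eqref{sys}, and $G_0$ is the positive definite Schur complement $\tilde G_{11}-\tilde G_{12}\tilde G_{22}^{-1}\tilde G_{21}$. That the potential alone does not determine the fast dynamics is classical \cite{Gu,Kh}.

\subsection{Adapted coordinates}
As in the theory of quadratic gradient fields \cite{Ch}, invariant lines organize the analysis.

\begin{lemma}\label{nf}
There are a matrix $L$ with $LG_0L^T=\kappa_0I$, $\kappa_0>0$, and vectors $z_0,z_0'$, such that in the coordinates $z=(u,v)=L(x,y)+az_0$ and $(\beta,\gamma)=LG_0(b,c)+a^2z_0'$ the field $G_0\nabla V$ becomes the Euclidean gradient of
\[
W=\tfrac13v^3+ku^2v+\tfrac l3u^3-\tfrac\kappa2au^2+\beta u+\gamma v,\qquad k,\kappa>0.
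\]
Here $W-\kappa_0V$ depends only on the slow variables. The positive $v$-direction lies in the quadrant $x,y>0$, and $\gamma$ increases strictly with $b$ and $c$. If $N=3$, then $k>1/2$. If $N=2$, then $k=1/2$ and $l>0$.
\end{lemma}

\begin{proof}
After applying $G_0^{-1/2}$ the field is a Euclidean gradient. Let $P$ be the cubic part of the potential. Its zero set is one line, which is not invariant under $\nabla P$ because $\nabla P$ is nonzero and normal to it. Hence the invariant lines correspond to the critical points of $P$ on the open half circle $P>0$. If $N=3$, choose the middle one, which is a nondegenerate minimum. If $N=2$, choose the double one, and if $N=1$, the only one. Rotate it onto the positive $v$-axis and dilate, so that the cubic part becomes $\frac13v^3+ku^2v+\frac l3u^3$. The invariant lines are now given by
\[
u\big((2k-1)v^2+luv-ku^2\big)=0.
\]
For $N=3$ the minimum property gives $k>1/2$. For $N=2$ we get $k=1/2$ and $l\ne0$, and a reflection makes $l>0$. For $N=1$ the quadratic factor is definite or a multiple of $u^2$, so $0<k\le1/2$.

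Since $k\neq0$, a translation proportional to $a$ removes the monomials $uv$ and $v^2$. Let $e=L^{-1}(0,1)$. The Hessian of the cubic part at $(u,v)=(0,1)$ is $\diag(2k,2)>0$, so $e_1,e_2>0$. Moreover $\gamma=\kappa_0(e_1b+e_2c)+O(a^2)$. At $z=0$ the vector $e$ lies in the kernel of $D^2V$, so $2xe_1+ae_2=0$. Thus $V_{xx}<0$ there if $a>0$, which gives $\kappa>0$.
\end{proof}

The principal part $z'=\nabla W$ and its Jacobian $H=D^2W$ are
\begin{equation}\label{model}
\begin{aligned}u'&=\omega u+\beta,\qquad \omega=2kv+lu-\kappa a,\\ v'&=v^2+ku^2+\gamma,\end{aligned}
\qquad\quad H=\begin{pmatrix}2kv+2lu-\kappa a&2ku\\2ku&2v\end{pmatrix}.
\end{equation}
The matrix $H$ is similar to $G_0D^2V$ and congruent to $D^2V$.

Let $d=(d_1,d_2)=LG_0(B_0,C_0)$, so that $d_2>0$. Define $m,s$ by $(\beta,\gamma)=(m,0)+sd$, and put $\eta=(a,m)$. For fixed $\eta$, the point $(b,c)$ moves with velocity $(B_0,C_0)$ in $s$. With $s$ as independent variable, \eqref{sys} becomes
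\begin{equation}\label{ssys}
\eps\dot z=M\nabla W+\eps f,\qquad \dot\eta=h=(h^a,h^m),\qquad M(0)=I,\quad h^m(0)=0,
\end{equation}
with a new function $f$, and with $M$ independent of $\eps$.

Below, $K$ and $c_0$ denote large and small positive constants that may change from line to line. We write $X\asymp Y$ if $X/Y$ lies between two positive constants. With $\|\lambda\|=|a|+|m|^{1/2}+|s|^{1/2}+\eps^{1/3}$ we have
\begin{equation}\label{rem}
\eps\dot z=\nabla W+O(|z|^3+\|\lambda\|^3).
\end{equation}
We fix a disc $|z|\le r_0$ on which the term $O(|z|^3)$ is at most $\frac14(v^2+ku^2)$. In this disc, whenever $|z|/\|\lambda\|$ is large enough,
\begin{equation}\label{cone}
\eps\dot v\ge c_0|z|^2,\qquad |dz/dv|\le w_0-1,
\end{equation}
where $w_0$ depends only on $k,l$. We take $\nu\ll r_0/w_0$.

\section{Critical manifold and slow flow}\label{slow}

\subsection{The incoming trajectory}
At $(s,\eta)=(-1,0)$, the point $(x,y)=-(\sqrt{B_0},\sqrt{C_0})$ is a hyperbolic sink of \eqref{model}. By the implicit function theorem and quasi-homogeneity, it extends to a branch of sinks $z=\zeta(s,\eta)$ over
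\[
\mathcal D=\{s<0,\ |a|\le c_0|s|^{1/2},\ |m|\le c_0|s|\}.
\]
On this branch
\begin{equation}\label{zeta}
H\le-c_0|s|^{1/2}I,\qquad
\partial_a^i\partial_m^j\partial_s^{j'}\zeta=O\big(|s|^{(1-i)/2-j-j'}\big).
\end{equation}

The slow flow does not depend on $G$. By \cite[Lemma 3.4]{JKS} and its proof, it has a trajectory $\sigma$ that reaches the origin from the direction $-(\sqrt{B_0},\sqrt{C_0},0)$ in $(x,y,a)$-space. By \eqref{ssys}, $a=O(s)$ and $m=o(s)$ on $\sigma$. Hence $\sigma$ lies on the graph of $\zeta$, where $h^m=O(|s|^{1/2})$, and its slow part satisfies
\[
\eta_\sigma(s)=\big(O(|s|),O(|s|^{3/2})\big).
\]

Put $h_0(s,\eta)=h(\zeta(s,\eta),s,\eta,0)$ and $A(s)=\partial_\eta h_0(s,\eta_\sigma(s))$. The columns of $A$ are $O(1)$ and $O(|s|^{-1/2})$, so $A$ is integrable up to $s=0$. Let $\dot\Psi=A\Psi$ with $\Psi(0)=I$. The columns of $\Psi-I$ are $O(|s|)$ and $O(|s|^{1/2})$. For an initial point $q$ with slow variables $(s_0,\eta_0)$ we define
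\begin{equation}\label{alphamu}
(\alpha,\mu)=\Psi(s_0)^{-1}\big(\eta_0-\eta_\sigma(s_0)\big).
\end{equation}
Since $\sigma$ is transverse to $\Delta^\en$, these are coordinates on $\Delta^\en\cap\mathcal S^a_\eps$ near $p$.

\subsection{The end of the attracting branch}
Fix $\eta\ne0$ and regard the equilibria of \eqref{model} as functions of $s$. There are at most four of them, they satisfy $v^2+ku^2=-d_2s$, and so there are none for $s>0$. Let $z_a(s)$, $s<s_1$, be the maximal continuation of $\zeta(\cdot,\eta)$ as a hyperbolic sink. It has a limit $z_1$ at $s_1$, where $H(z_1)\le0$ is singular. Since $H$ vanishes only at the umbilic, $H(z_1)$ has rank one.

The folded saddle and the two lines in the next proof were found in \cite[Section 6]{JKS}. What we add is the extremal property \eqref{extremal}.

\begin{lemma}\label{end}
One of the following holds.
\begin{enumerate}
\item[(J)] There are no equilibria near $z_1$ for $s$ slightly larger than $s_1$.
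\item[(C)] We have $a<0$, and $z_a$ extends to a branch $z_c(s)$, $s\le s_2$, which is smooth for $s<s_2$. It consists of saddles for $s_1<s<s_2$, the matrix $H(z_c(s_2))\ge0$ has rank one, and there are no equilibria for $s>s_2$. The larger eigenvalue $\lambda_+(s)$ of $H(z_c(s))$ satisfies $\dot\lambda_+(s_1)>0$ and $\int_{s_1}^{s_2}\lambda_+\,ds=\A|a|^3$. For $s_1<s\le s_2$,
\begin{equation}\label{extremal}
d\cdot z>d\cdot z_c(s)\quad\text{for every equilibrium }z\ne z_c(s).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the coordinates $(x,y)$. Let $e$ span the kernel of $D^2V$ at $z_1$.

Suppose first that $e\cdot(B_0,C_0)\ne0$. If $e_1^3+e_2^3\ne0$, then $z_1$ is a nondegenerate saddle-node bifurcation and (J) holds. Otherwise $z_1$ is the cusp point $x=y=a/2<0$, and $B_0\ne C_0$. With $X=x-y$ and $Y=x+y-a$, the equilibria then satisfy
\[
XY=(C_0-B_0)(s-s_1),\qquad 2aY+\tfrac12(X^2+Y^2)=-(B_0+C_0)(s-s_1).
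\]
Sinks have $x+y<-|a|$, that is, $aY>0$. So they satisfy $|X|\ge2|a||B_0-C_0|/(B_0+C_0)$, which contradicts $z_a\to z_1$.

Now let $e\cdot(B_0,C_0)=0$. Then $z_1$ is the point $(x_*,y_*)=\frac a2(B_0/C_0,C_0/B_0)$, with $a<0$. Eliminating $s$ from $\nabla V=0$ gives $C_0(x-x_*)^2=B_0(y-y_*)^2$. Hence the equilibria are
\[
(x,y)=(x_*,y_*)+r(\sqrt{B_0},\pm\sqrt{C_0}),\qquad s-s_1=|a|\Omega_\pm r-r^2.
\]
Let $z_c$ be the part with the upper sign and $r\le|a|\Omega_+/2$. On it, $\det D^2V=2\sqrt{B_0C_0}\,r(2r-|a|\Omega_+)$, and $\partial_rD^2V$ is positive definite. This gives the assertions on the type of $z_c$ and on $\dot\lambda_+$. The integral reduces to \eqref{rate} by scaling.

On both lines,
\[
d\cdot(z-z_1)=\kappa_0(B_0,C_0)\cdot(x-x_*,y-y_*)=\kappa_0B_0C_0|a|^{-1}(s-s_1+r^2).
\]
Since $|\Omega_-|<\Omega_+$, every equilibrium with $s>s_1$ satisfies $s-s_1\le|a|\Omega_+|r|-r^2$, with equality only on the first line. So $s\le s_2$, and $z_c(s)$ has strictly the smallest $|r|$. This proves \eqref{extremal}.
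\end{proof}

\section{Fast subsystem}\label{fast}

\subsection{The unstable set of the umbilic}
Let $a=b=c=0$, $w=u/v$ and $\tau=\log v$. The fast subsystem of \eqref{ssys} becomes
\begin{equation}\label{outer}
\frac{dw}{d\tau}=\Phi(w,v)=\phi(w)+O(v),\qquad \frac{dv}{d\tau}=v,\qquad
\phi(w)=\frac{w(2k-1+lw-kw^2)}{1+kw^2}.
\end{equation}
By \eqref{cone}, $J$ corresponds to the solutions with $|w|\le w_0$ on $0<v\le\nu$. Each of them tends to a zero of $\phi$ as $v\to0$. The local theory of hyperbolic and semi-hyperbolic planar equilibria \cite[Chapter 2]{DLA} gives the following.
\begin{itemize}
\item If $N=1$, the only zero is a topological saddle, and $J$ is a point.
\item If $N=3$, there are saddles at $w_-<0<w_+$ and an unstable node at $0$.
\item If $N=2$, there are a saddle at $w_+=2l$ and a saddle-node at $w_-=0$, whose nodal sector faces $w_+$.
\end{itemize}
For $N\ge2$, write the (strong) unstable manifolds of $w_\pm$ as graphs $w_\pm(v)=w_\pm+O(v)$. Then $J=[j_-,j_+]$ with $j_\pm=w_\pm(\nu)$.

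\subsection{Feasible jumps}
In the rest of this section we consider \eqref{model}.

\begin{lemma}\label{order}
Let $z\ne\tilde z$ be equilibria for the same parameters. If $H(z)\le0$, then $W(\tilde z)<W(z)$. If $H(z)\ge0$, then $W(\tilde z)>W(z)$.
\end{lemma}

\begin{proof}
Let $e=\tilde z-z$. The cubic $t\mapsto W(z+te)$ is critical at $0$ and $1$, so $W(\tilde z)-W(z)=\frac16e\cdot H(z)e$. If this vanished, we would have $H(z)e=0$. In the coordinates $(x,y)$ this gives $\nabla V(\tilde z)=(e_1^2,e_2^2)\neq0$, a contradiction.
\end{proof}

Allow $\beta,\gamma$ in \eqref{model} to be affine functions of time. We call a solution \emph{central} if $v\to+\infty$ at a finite time $T$ while $u$ stays bounded. In that case $v=(T-t)^{-1}+O(1)$ and $\omega=2k(T-t)^{-1}+O(1)$. Therefore
\begin{equation}\label{intfac}
\Big(ue^{-\int_0^t\omega}\Big)'=\beta e^{-\int_0^t\omega},\qquad
ue^{-\int_0^t\omega}\to0\quad\text{as }t\to T.
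\end{equation}

\begin{lemma}\label{central}
Let the parameters be constant, and let a central solution tend to an equilibrium $z_e$ with $H(z_e)\ne0$ as $t\to-\infty$.
\begin{enumerate}[(a)]
\item If $H(z_e)\le0$, then $a>0$, $\beta=\gamma=0$, $z_e=0$ and $u\equiv0$.
\item If $a<0$, then $H(z_e)\ge0$ and $v'>0$. If in addition $H(z_e)$ is singular, the direction of $z'$ tends to its kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\beta=0$, then $u\equiv0$ by \eqref{intfac}. So $z_e=(0,v_e)$ with $v_e=\sqrt{-\gamma}\ge0$, and $H(z_e)=\diag(2kv_e-\kappa a,2v_e)$. Both claims follow.

If $\beta\ne0$, we may assume $\beta>0$ after reflecting $u$. By \eqref{intfac}, $u<0$ at all times, and $u\sim-\beta(T-t)/(2k+1)$ as $t\to T$. Hence $u'\to\beta/(2k+1)$, and $z'$ lies in the open positive quadrant near $T$. Now $z''=Hz'$, and the off-diagonal entries of $H$ are negative. So this quadrant is invariant in backward time, and in particular $u<0$ at $z_e$.

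The eigenvalues of $H(z_e)$ are therefore distinct, and only the smaller one has an eigenvector in the closed positive quadrant. The direction of $z'$ converges to this eigenvector as $t\to-\infty$. Since $z'\to0$, the eigenvalue is nonnegative. This proves (b), and shows that (a) cannot occur for $\beta\ne0$.
\end{proof}

\begin{lemma}\label{sides}
Let $N\ge2$ and $\eta=(0,\pm1)$. A solution at $s=s_1$ that runs from $z_1$ to $v=+\infty$ satisfies $w\to w_\pm$. If $N=2$ and $m=-1$, then also $u\to-\infty$.
\end{lemma}

\begin{proof}
For one sign of $m$ the point $z_1$ is on the negative $x$-axis, and for the other it is on the negative $y$-axis. By Lemma \ref{nf}, $u$ has opposite signs at these two points. At both, $\omega=\frac12(H_{11}+kH_{22})<0$, so $\beta=-\omega u$ has the sign of $u$. Also $\gamma<0$, and $\beta/|\gamma|=m/|\gamma|-d_1/d_2$ is larger for $m=1$ than for $m=-1$. Hence $\beta$ and $u$ have the sign of $m$, and by \eqref{model} $u$ keeps this sign.

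For large $v$, the function $w$ is bounded and $dw/d\tau=\phi(w)+O(1/v)$. So $w$ tends to a zero of $\phi$. The inequality
\[
(\log|w|)'\ge v(2k-1+lw-kw^2)
\]
excludes the limit $0$, unless $N=2$ and $m=-1$. In that case $w\to0=w_-$, and $(\log|u|)'\ge\omega\sim v$ gives $u\to-\infty$.
\end{proof}

\section{Blow-up analysis}\label{blow}

From now on, limits refer to $(q,\eps)\to(p,0)$. Together with $q$ we fix a tangent vector of length at most $K_*$ on which $d\alpha=0$ and $d\mu=1$. Let $(Z,\pi)$ be the resulting variation of $(z,\eta)$ at fixed $s$.

\subsection{Analysis in the entry region}

\begin{lemma}\label{entry}
There is $K_0$ such that the trajectory of $q$ stays near the graph of $\zeta$ up to $s=-K_0\rho^2$. For each fixed $K'>K_0$ and $-K'\rho^2\le s\le-K_0\rho^2$,
\begin{gather*}
a=\alpha+O(\rho^2),\qquad m=\mu+O(\alpha^2)+o(\rho^2),\qquad \pi=(0,1)+o(1),\\
|z-\zeta|\le K_0\eps/|s|,\qquad |Z|\le K_0|s|^{-1/2}.
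\end{gather*}
\end{lemma}

\begin{proof}
Let $E=z-\zeta(s,\eta)$. As long as $(s,\eta)\in\mathcal D$ and $|E|\le c_0|s|^{1/2}$, \eqref{zeta} gives
\[
\eps\tfrac d{ds}|E|\le-c_1|s|^{1/2}|E|+K\eps|s|^{-1/2}
\]
with a small fixed $c_1>0$. By comparison,
\[
|E|\le K\eps/|s|+|E(s_0)|\,\mathcal E(s),\qquad
\mathcal E(s)=\exp\Big(-\frac{c_1}\eps\int_{s_0}^s|s'|^{1/2}ds'\Big)\le e^{-c_0(s-s_0)/\eps}.
\]
Here $E(s_0)=o(1)$, and $\int(|E|+\eps)\,ds=O(\eps|\log\eps|)$.

Let $(\tilde\alpha,\tilde\mu)=\Psi^{-1}(\eta-\eta_\sigma)$ along the trajectory. Taylor's formula for $h_0$, with \eqref{zeta} and $\Psi_{21}=O(s)$, gives
\[
\big|\tfrac d{ds}(\tilde\alpha,\tilde\mu)\big|\le K\big(|s|^{-1/2}\tilde\alpha^2+|s|^{-3/2}\tilde\mu^2+|E|+\eps\big).
\]
Suppose that $(\tilde\alpha,\tilde\mu)$ has stayed within distance $D$ of $(\alpha,\mu)$, and that $s\le-\rho^2$. Then the integral of the right side is at most $K(\alpha^2+\rho^3+\eps|\log\eps|+D^2/\rho)$. By continuation, the distance is $O(\alpha^2+\rho^3+\eps|\log\eps|)$. For large $K_0$, these bounds keep $(s,\eta)$ in $\mathcal D$ and $|E|$ below $c_0|s|^{1/2}$ until $s=-K_0\rho^2$. They also give the claims on $a$, $m$ and $z$.

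At $s_0$, the variation $(Z,\pi)$ is the given tangent vector minus a bounded multiple of $(\dot z,\dot\eta)$. Hence $\eps Z(s_0)=o(1)$ and, by \eqref{alphamu}, $\pi(s_0)=\Psi(s_0)(0,1)+o(1)$. Put $S=Z-\zeta_\eta\pi$ and $\mathcal F=M\nabla W+\eps f$. Along the trajectory,
\[
\mathcal F_z\zeta_\eta+\mathcal F_\eta=O\big((|E|+\eps)|s|^{-1/2}\big),\qquad \tfrac d{ds}\zeta_\eta=O(|s|^{-3/2}).
\]
The variational equations therefore yield
\begin{gather*}
\dot\pi=(h_z\zeta_\eta+h_\eta)\pi+O(|S|),\\
\eps\tfrac d{ds}|S|\le-c_1|s|^{1/2}|S|+K\big(\eps|s|^{-3/2}+|E(s_0)|\mathcal E|s|^{-1/2}\big)|\pi|.
\end{gather*}
As long as $\pi$ is bounded, it follows that $|S|\le K\eps s^{-2}+o(1)\mathcal E/\eps$, and so $\int|S|\,ds=o(1)$. The matrix $h_z\zeta_\eta+h_\eta$ is $O(|s|^{-1/2})$ and converges pointwise to $A$. By Gronwall's inequality and dominated convergence, $\pi$ stays bounded and $\pi-\Psi\,(0,1)\to0$ uniformly. The bound on $Z=\zeta_\eta\pi+S$ follows.
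\end{proof}

\begin{lemma}\label{passage}
The trajectory meets $\Delta^\ex$ transversally. Between $s=-K_0\rho^2$ and the exit, $\|\lambda\|=O(\rho)$. There is $R_0$ such that, for each fixed $R\ge R_0$, this part of the trajectory crosses $v=R\rho$ exactly once. Before the crossing, $|z|=O(R\rho)$. After it, $v$ increases, $|w|\le w_0$, and $s,\eta$ change by $O(\rho^2/R)$.
\end{lemma}

\begin{proof}
In the entry region $v<0$, so $\Delta^\ex$ is not met there. Follow the trajectory while $-K_0\rho^2\le s\le K_1\rho^2$ and $|z|\le r_0$. Since $h$ is bounded, $\|\lambda\|=O(\rho)$. For $s\ge\rho^2$, \eqref{rem} gives $\eps\dot v\ge c_0(v^2+\rho^2)$, where $c_0$ is independent of $K_1$ once $\rho$ is small. This can hold only on an $s$-interval of length at most $4\eps/(c_0\rho)\le4\rho^2/c_0$. So for large $K_1$ the trajectory leaves the disc before $s=K_1\rho^2$.

Choose $R'$ such that $|z|<R'\rho$ at $s=-K_0\rho^2$ and \eqref{cone} holds for $|z|\ge R'\rho$. During any excursion into that region, $v$ increases and $|z|\le(w_0-1)v+w_0R'\rho$. The claims follow with $R_0=w_0R'$, the last one by integrating $ds/dv\le\eps/(c_0v^2)$.
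\end{proof}

\subsection{Analysis in the exit chart}
A hat denotes the variation at fixed $v$. We will use the scale-invariant ratio
\[
Q=\frac{|\hat a|+(|\hat m|+|\hat s|)/v}{|\hat u|}.
\]

\begin{lemma}\label{exit}
\leavevmode
\begin{enumerate}[(a)]
\item The distance from $\Pi_\eps(q)$ to $J$ tends to zero.
\item Let $N=3$ and $\theta\in J'$. Then $|w|\le K(v^{c_0}+\rho/v)$ for $v\ge R_0\rho$. There are $Q_0,R_1>0$ such that, if $Q\le Q_0$ at $v=R\rho$ for some fixed $R\ge R_1$, then
\[
d\theta/d\mu\asymp(R\rho)^{-2k}\,\hat u|_{v=R\rho}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=(a/v,m/v^2,s/v^2)$. By \eqref{ssys} and \eqref{cone},
\begin{equation}\label{chart}
\frac{dw}{d\tau}=\Phi(w,v)+O\Big(|\Lambda|+\frac\eps{v^3}\Big),\qquad
\frac{d\Lambda}{d\tau}=-\diag(1,2,2)\Lambda+O\Big(\frac\eps{v^3}\Big),
\end{equation}
with right sides that are smooth in $(w,v,\Lambda,\eps/v^3)$. The first remainder is $O(\rho/v)$. Along subsequences, $w$ thus converges locally uniformly in $v>0$ to a solution of \eqref{outer} with $|w|\le w_0$. This proves (a).

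If $\theta\in J'$, the limit solutions tend uniformly to $0$ as $v\to0$. So $w$ is small at some small fixed value of $v$. For smaller $v$, and while $w$ is small,
\[
-\tfrac d{d\tau}|w|\le-(k-\tfrac12)|w|+K(v+\rho/v).
\]
This gives the bound on $w$ for large $v/\rho$. For bounded $v/\rho$ the bound is trivial.

It follows that $\psi=|w|+v+\rho/v$ has a uniformly bounded integral in $\tau$. Differentiating \eqref{chart}, we obtain
\[
\frac d{d\tau}\log|\hat w|=2k-1+O(\psi+Q),\qquad
\frac{dQ}{d\tau}\le(-2k+K\psi+KQ)\,Q+K(\rho/v)^3.
\]
Recall that $2k>1$. For small $Q_0$ and large $R_1$, continuation gives
\begin{equation}\label{Qdecay}
Q\le K\big(Q|_{v=R\rho}+R^{-3}\big)(R\rho/v)^{1/2}.
\end{equation}
So $Q$ is integrable as well, and $\hat w=\hat u/v$ is multiplied by a factor $\asymp(R\rho)^{1-2k}$ on the way to the exit. On $\Delta^\ex$ the difference $v-\nu$ is a constant multiple of $a$. Hence $d\theta/d\mu=\hat w+O(|\hat a|)=(1+o(1))\hat w$ there.
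\end{proof}

\subsection{Analysis in the rescaling chart}
We substitute $(\rho z,\rho a,\rho^2m,\rho^2s,\rho^3\delta)$ for $(z,a,m,s,\eps)$ and keep the names of the variables. The scale $\rho$ is held fixed when taking variations, which now refer to the parameter $\mu/\rho^2$. System \eqref{ssys} becomes
\begin{equation}\label{resc}
\delta\dot z=M\nabla W+\delta\rho f,\qquad \dot\eta=h,\qquad 0<\delta\le1.
\end{equation}
The new $M,f,h$ are smooth, also in $(\rho,\delta)$. On compact sets, $M-I$ and $h$ are $O(\rho)$, together with their derivatives in $(z,s,\eta)$. By Lemma \ref{entry}, on compact subsets of $s\le-K_0$,
\begin{equation}\label{start}
|z-\zeta|\le K_0\delta/|s|,\qquad |Z|\le K_0|s|^{-1/2},\qquad \pi\to(0,1).
\end{equation}
For fixed $R$, the conclusion of Lemma \ref{exit}(b) now reads
\begin{equation}\label{match}
d\theta/d\mu\asymp\rho^{-2k-1}\,\hat u|_{v=R}.
\end{equation}

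Take a sequence $(q_n,\eps_n)\to(p,0)$. We pass to subsequences freely and mostly omit the index. Thus $\delta\to\bar\delta$, and $\eta$ tends to a constant $\bar\eta=(\bar a,\bar m)$. By Lemma \ref{entry}, $\bar a=\lim\alpha/\rho$. If $\bar a=\bar\delta=0$, then $\bar m=\lim\mu/\rho^2=\pm1$.

Let $t$ be the fast time, with $ds=\delta\,dt$ and $t=0$ at $v=R_0$. By Lemma \ref{passage}, the trajectories converge locally uniformly to a solution $\bar z(t)$, $t<T$, of \eqref{model} with $s'=\bar\delta$, and $\bar v\to+\infty$ at the finite time $T$. If $N=3$ and $\theta\in J'$, then Lemma \ref{exit}(b) gives $|u|\le K(v(\rho v)^{c_0}+1)$ for $v\ge R_0$. In this case $\bar z$ is central.

If $\bar\delta=0$, then $\bar z$ solves a gradient system at a fixed value $s=s_e$ and is bounded in backward time. So it emanates from an equilibrium $z_e$. We choose $t_n\to-\infty$ so slowly that $\delta t_n\to0$ and $z-\bar z\to0$ uniformly on $[t_n,0]$. To identify $z_e$ we use the energy balance, as is done for general singularly perturbed gradient flows in \cite{AR}.

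\begin{prop}\label{limit}
Let $\bar\delta=0$, and apply Lemma \ref{end} to $\bar\eta$. In case (J), $s_e=s_1$ and $z_e=z_1$. In case (C), if $\bar z$ is central, then $s_e=s_2$ and $z_e=z_c(s_2)$, and $z-z_c\to0$ uniformly between $s=s_1-1$ and $t=t_n$. (We extend $z_c$ by a constant beyond $s_2$.)
\end{prop}

\begin{proof}
By \eqref{start} and Tikhonov's theorem, $z\to z_a$ locally uniformly in $s<s_1$. So $s_e\ge s_1$. Before $t=0$ the trajectory is bounded on bounded $s$-intervals, and
\begin{equation}\label{energy}
\frac{dW}{ds}=\frac{1+o(1)}\delta|\nabla W|^2+d\cdot z+o(1).
\end{equation}
Hence $\int|\nabla W|^2ds=O(\delta)$. We may therefore assume that, for almost every $s\in(s_1,s_e)$, all limit points of $z(s)$ are equilibria.

In case (J), \eqref{energy} gives $W\ge W(z_1)-K|s-s_1|-o(1)$. By Lemma \ref{order}, all equilibria with $s$ slightly larger than $s_1$ have $W\le W(z_1)-c_0$. So $s_e=s_1$. Then $W(z_e)\ge W(z_1)$, and the same lemma gives $z_e=z_1$.

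In case (C), integrate \eqref{energy} from $s_1-1$ to $s(t_n)$, and subtract the identity $\frac d{ds}W(z_c)=d\cdot z_c$. This gives
\begin{equation}\label{balance}
W(z_e)-W(z_c(s_e))=\lim\Big(\frac{1+o(1)}\delta\int|\nabla W|^2ds+\int d\cdot(z-z_c)\,ds\Big).
\end{equation}
By \eqref{extremal}, the negative part of the last integrand tends to zero in $L^1$. Thus $W(z_e)\ge W(z_c(s_e))$. On the other hand, $H(z_e)\ge0$ by Lemma \ref{central}(b). Lemma \ref{order} now forces $z_e=z_c(s_e)$, and hence $s_e=s_2$.

Both terms in \eqref{balance} must then tend to zero. By \eqref{extremal}, the second gives $z\to z_c$ in measure. The first gives $\int|\nabla W||\dot z|\,ds\to0$. Suppose that the convergence is not uniform near some $s'$. Then, during $s$-intervals shrinking to $s'$, the trajectories cross a fixed annulus around $z_c(s')$ that contains no equilibria. This contributes a fixed positive amount to the last integral, a contradiction.
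\end{proof}

\subsection{The derivative of the exit position}

\begin{prop}\label{deriv}
Let $N=3$ and $\theta\in J'$ along the sequence. After passing to a subsequence, one of the following holds:
\begin{enumerate}[(i)]
\item $\bar\delta>0$, and $d\theta/d\mu\asymp\rho^{-2k-1}$;
\item $\bar\delta=0<\bar a$, and $d\theta/d\mu\asymp\rho^{-2k-1}$;
\item $\bar\delta=0>\bar a$, $d\theta/d\mu>0$, and $\delta\log(\rho^{2k+1}d\theta/d\mu)\to\A|\bar a|^3$.
\end{enumerate}
\end{prop}

\begin{proof}
The limit $\bar z$ is central. We distinguish the case $\bar\delta>0$ and, for $\bar\delta=0$, the cases (J) and (C). In each case we estimate $\hat u$ and $Q$ at $v=R$ and apply \eqref{match}. We shall use
\begin{equation}\label{hats}
\hat u=\det(Z,z')/v',\qquad \hat s=-\delta Z_v/v',\qquad \hat\eta=\pi+h\hat s.
\end{equation}

\smallskip\noindent\emph{The regular case $\bar\delta>0$.}
As $t\to-\infty$, the solution $\bar z$ follows $\zeta$. So $H\le-c_0|s|^{1/2}I$, and $\omega=\frac12(H_{11}+kH_{22}-\kappa\bar a)\le-c_0|s|^{1/2}$. The function in \eqref{intfac} therefore tends to zero at both ends of $(-\infty,T)$. Its derivative changes sign at most once, because $\beta$ is affine. Hence $\bar u$ does not change sign.

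After reflecting $u$ if necessary, $H$ thus has nonnegative off-diagonal entries along $\bar z$. The linear system defined by $H$ is cooperative \cite{Sm}, so its evolution matrix $\mathcal T(t,t')$, $t\ge t'$, has positive diagonal entries. Put
\[
X(t)=\int_{-\infty}^t\mathcal T(t,t')\,dt'.
\]
This is the only solution of $X'=HX+I$ that is bounded at $-\infty$, and $\tr X>0$. We have
\[
(\det X)'=\tr H\,\det X+\tr X,
\]
so $e^{-\int_0^t\tr H}\det X$ increases strictly from $0$. Near $T$ we have $H=\diag(2kv,2v)+O(1)$. It follows that, for large $v$,
\[
\det X\ge c_0v^{2k+2},\qquad |X|\le K(v^{2k}+v^2).
\]
By \eqref{start}, $Z$ converges to the solution of $Z'=HZ+(1,0)$ that is bounded at $-\infty$, which is the first column of $X$. Likewise $\bar z'$ is bounded at $-\infty$ and $\bar z''=H\bar z'+\bar\delta d$, so $\bar z'=\bar\delta Xd$. By \eqref{hats}, the limit of $\hat u$ at $v=R$ is
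\[
\bar\delta d_2\det X/\bar v'\ge c_0R^{2k},
\]
while the limits of $\hat s,\hat\eta$ are $O(1+R^{2k-2})$. So $Q\le Q_0$ for large $R$, and (i) follows.

\smallskip\noindent\emph{Reduction near $z_1$ when $\bar\delta=0$.}
On compact subsets of $(-K_0-1,s_1)$, the equations for $Z$ and $\dot z$ contract at a rate of order $1/\delta$. Starting from \eqref{start}, we get there
\begin{equation}\label{tikh}
\pi\to(0,1),\qquad Z\to-H^{-1}(1,0),\qquad \dot z\to\dot z_a.
\end{equation}
Write \eqref{resc} in fast time and append $\rho'=\delta'=0$. The equilibrium $(z_1,s_1,\bar\eta,0,0)$ has one negative eigenvalue, and all others are zero. We use the reduction theorem \cite[Chapter 5]{SSTC}: near such a point there are smooth coordinates in which the equations on a center manifold split off, and the remaining coordinate satisfies $\chi'=-\Gamma\chi$ with a positive function $\Gamma$. The projection along the stable fibers preserves $s,\rho,\delta$, and it preserves $\eta$ when $\delta=0$. The projected trajectory solves
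\begin{equation}\label{red}
\delta\dot\xi=F(\xi,s,\eta),\qquad \dot\eta=h(\xi,s,\eta),\qquad \xi\in\R,
\end{equation}
where $F,h$ depend smoothly on $(\rho,\delta)$, and $h=O(\rho)$ with its derivatives. Its variation at fixed $s$ solves
\begin{equation}\label{redvar}
\delta\dot\Xi=F_\xi\Xi+F_\eta\pi,\qquad \dot\pi=h_\xi\Xi+h_\eta\pi.
\end{equation}
In a small neighborhood, $|F_\xi|$ is much smaller than $\Gamma$. So after any fixed positive $s$-interval, $\chi$ and its variation are $O(e^{-c_0/\delta})$, and it suffices to study \eqref{red} and \eqref{redvar}. Before $s_1$, \eqref{tikh} gives $\Xi\to-F_m/F_\xi$ and $\dot\xi\to-F_s/F_\xi$. Below, $\iota>0$ is small and fixed.

\smallskip\noindent\emph{The jump case (J).}
By Proposition \ref{limit} and Lemma \ref{central}(a), we have $\bar a>0$, $\bar m=s_1=0$, $z_1=0$ and $\bar u\equiv0$. Take $\xi=v$ on the center manifold, and write the latter as $u=\mathcal U(\xi,s,\eta)$. At the base point, \eqref{model} gives
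\[
\mathcal U_m=1/(\kappa\bar a)>0,\qquad F_s=d_2>0,\qquad F_m=0.
\]
At $s=-\iota$ we have $F>0$. This persists, since $\dot F=F_s+o(1)>0$ wherever $F=0$. So $\xi$ increases, and it reaches $\iota$ at $s=o(1)$.

The variation of $s$ at fixed $\xi$ is $\hat s=-\Xi/\dot\xi$. From \eqref{red} and \eqref{redvar},
\[
F\,\frac{d\hat s}{ds}=-(F_s+F_\eta h)\hat s-F_\eta\pi,\qquad d\pi=-h_\xi\hat s\,d\xi+h_\eta\pi\,ds.
\]
The first equation drives $\hat s$ towards $-F_\eta\pi/(F_s+F_\eta h)$, and $\hat s=-F_m/F_s+o(1)$ at $s=-\iota$. The second shows that $\pi$ changes by $o(1)$ as long as $\hat s$ is bounded. Hence $\pi\to(0,1)$ and $|\hat s|\le\sup|F_m/F_s|+o(1)$ up to $\xi=\iota$. The supremum tends to zero with $\iota$. For small $\iota$, the limits of
\[
\hat u=\mathcal U_m+\mathcal U_s\hat s+o(1),\qquad \hat\beta=1+d_1\hat s+o(1)
\]
at $\xi=\iota$ are therefore positive and finite.

From there, $v=R$ is reached in bounded fast time. In the limit, along $\bar u\equiv0$, the variations $\hat s,\hat\eta$ are constant and $\hat u'=\omega\hat u+\hat\beta$. So $\hat u\asymp R^{2k}$ at $v=R$, and $Q\le Q_0$ for large $R$. This proves (ii).

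\smallskip\noindent\emph{The canard case (C).}
Let $e_+(s)$, $s_1\le s\le s_2$, be a continuous unit eigenvector of $H(z_c(s))$ for $\lambda_+(s)$. Its $u$-component never vanishes. Otherwise we would have $u=0$ and $2v=\lambda_+\ge0$, and the other eigenvalue $2kv-\kappa\bar a$ would be positive, contrary to Lemma \ref{end}. We choose this component positive.

Take $\xi=e_+(s_1)\cdot(z-z_c(s))$ on the center manifold. For $\rho=\delta=0$,
\[
F(0,s,\bar\eta)=0,\qquad F_\xi(0,s,\bar\eta)=\lambda_+(s),\qquad F_m(0,s_1,\bar\eta)=e_+(s_1)\cdot(1,0)>0.
\]
On $|s-s_1|\le2\iota$ we have $\dot\lambda_+\ge c_0$, and $\xi\to0$ uniformly by Proposition \ref{limit}. We make no assumption on $F_{\xi\xi}$. The case $B_0=C_0$, where the folded saddle sits at a cusp, is thus included.

\emph{Step 1: $\dot\xi\to0$ uniformly on $|s-s_1|\le\iota$.}
By the mean value theorem, each component of $\iota\le|s-s_1|\le2\iota$ contains a point where $\dot\xi=o(1)$. Fix a small $c_2>0$ and put $P=c_2F_\xi+F_s+F_\eta h$. Then
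\[
\delta\ddot\xi=F_\xi(\dot\xi-c_2)+P,\qquad
\dot P=\big(\dot\lambda_++O(c_2)+o(1)\big)\dot\xi+c_2\dot\lambda_++o(1).
\]
So $P$ increases strictly wherever $\dot\xi\ge c_2$. If $\dot\xi$ exceeded $c_2$ between the two points, there would be an interval with $\dot\xi>c_2$ inside and $\dot\xi=c_2$ at the ends. Then $P\ge0$ at its left end and $P\le0$ at its right end, which is impossible. The same argument with $-c_2$ gives $\dot\xi\ge-c_2$.

\emph{Step 2: passage through the folded saddle.}
By Step 1, differentiating \eqref{redvar} gives
\begin{equation}\label{second}
\delta\ddot\Xi=F_\xi\dot\Xi+(\dot\lambda_++o(1))\Xi+O(|\pi|),
\end{equation}
where the last constant is independent of $\iota$. On $[s_1-\iota,s_1-\iota/2]$, the function $\Xi$ converges to $-F_m/\lambda_+$, which is increasing and $\asymp1/\iota$. So there is a point in this interval where $\dot\Xi>0$ and $\Xi\ge c_0/\iota$.

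From this point on, as long as $\dot\Xi>0$, \eqref{redvar} gives $|\pi|\le2+o(1)\Xi$. For small $\iota$, the last two terms of \eqref{second} then add up to at least $c_0\Xi$. Hence $\dot\Xi$ has no first zero, and $\Xi$ increases up to $s_1+\iota$.

On compact subsets of $s>s_1$ we have $F_\xi>0$, so $\ddot\Xi\ge c_0/\delta$. Thus $\Xi\to\infty$ and $\pi=o(\Xi)$ there. The function $\delta\dot\Xi/\Xi=F_\xi+F_\eta\pi/\Xi$ is bounded. It tends to $0$ for $s<s_1$ and to $\lambda_+$ for $s>s_1$. Returning to \eqref{resc}, we have at $s=s_1+\iota$
\[
Z/|Z|\to e_+,\qquad \pi=o(|Z|),\qquad \delta\log|Z|\to\int_{s_1}^{s_1+\iota}\lambda_+\,ds.
\]

\emph{Step 3: the saddle sheet and the final jump.}
On $[s_1+\iota,s_2]$ the eigenvalues satisfy $\lambda_-\le0<c_0\le\lambda_+$. Let $\varphi$ be the angle from $e_+$ to $Z$, and let $r=|\pi|/|Z|$. By Proposition \ref{limit}, up to $t=t_n$,
\begin{gather*}
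(\arg Z)'=-\tfrac12(\lambda_+-\lambda_-)\sin2\varphi+O(r)+o(1),\\
(\log|Z|)'=\lambda_++O(|\varphi|+r)+o(1),\qquad r'\le-r(\log|Z|)'+o(1)(1+r).
\end{gather*}
The vector $e_+$ changes by $o(1)$ on fast time intervals of bounded length. So $\varphi$ and $r$ stay $o(1)$, and $\delta\log|Z(t_n)|\to\A|\bar a|^3$.

Fix a large $T_0$. On $[t_n,-T_0]$ the trajectory stays close to $z_e$, and the same equations hold with errors that are small for large $T_0$, the error in the last one still being $o(1)$. So $\varphi$ stays small, $r$ stays $o(1)$, and $\delta\log|Z|$ changes by $o(1)$. By Lemma \ref{central}(b), $\bar z'(-T_0)$ is almost orthogonal to $e_+(s_2)$ and has a positive $v$-component. Since $e_+(s_2)$ has a positive $u$-component, $\det(Z/|Z|,z')$ has a positive limit at $t=-T_0$.

Afterwards $Z/|Z(-T_0)|$ converges to a solution of the linear equation $Y'=HY$, which $\bar z'$ also solves. By Liouville's formula their determinant stays positive. So \eqref{hats} gives $\hat u\asymp|Z(-T_0)|$ and $Q=o(1)$ at $v=R$. This proves (iii).
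\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (1)]
Existence and smoothness of $\Pi_\eps$, and the upper bound, follow from Lemma \ref{passage}. Let $G_0=I$, and suppose that the lower bound fails for every choice of $U,\eps_0,K$. Then there is a sequence for which the rescaled exit values of $s$ and $\eta$ tend to $0$. The last assertion of Lemma \ref{passage} gives $\bar\eta=0$, and hence $\bar\delta>0$. The limit $\bar z$ solves
\[
\bar\delta\dot x=x^2+B_0s,\qquad \bar\delta\dot y=y^2+C_0s,
\]
and follows the attracting branches as $s\to-\infty$. These are the solutions given by logarithmic derivatives of the Airy function $\mathrm{Ai}$, whose first poles lie at positive $s$; see \cite[Section 5.5]{JKS}. So the exit value of $s$ has a positive lower limit, a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
The shape of $J$ was found in section \ref{fast}, and all limit points lie in $J$ by Lemma \ref{exit}(a). This settles the case $N=1$.

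Let $N\ge2$ and $\mu/\rho_0^2\to\pm\infty$. Then $\bar\delta=0$ and $\bar\eta=(0,\pm1)$, so case (J) holds. By Proposition \ref{limit}, Lemma \ref{sides} applies to $\bar z$. Return to the original scale and put $D=w-w_\pm(v)$. For large $R$, the function $D$ is small at $v=R\rho$. If $w_\pm$ is a saddle, \eqref{chart} gives $\frac d{d\tau}|D|\le-c_0|D|+K\rho/v$ while $D$ is small. Hence $\theta\to j_\pm$.

In the remaining case, $N=2$ and $\bar m=-1$, put $D_1=vD/\rho$. Since $\phi'(0)=0$,
\[
dD_1/d\tau=\big(1+O(|D|+v)\big)D_1+O(1).
\]
So there is a negative level that $D_1$ cannot cross upwards once $v/\rho$ is large. At $v=R\rho$, the function $D_1$ converges to the value of $\bar u$ at $\bar v=R$, which lies below this level for large $R$. Thus $D<0$ up to the exit. With Lemma \ref{exit}(a), this gives $\theta\to j_-$.

Finally, apply the intermediate value theorem on a curve through $p$ with $\alpha=0$ and $|\mu|\le\eps^{1/2}$. It shows that every point of $J$ is a limit point.
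\end{proof}

\begin{proof}[Proof of (3)]
By (2), we can choose $U,\eps_0,K$ such that $\theta>\max J'$ for $\mu\ge K\rho_0^2$, and $\theta<\min J'$ for $\mu\le-K\rho_0^2$. We can also arrange that
\begin{equation}\label{final}
K^{-1}e^{\A_-\alpha_-^3/\eps}\le\rho_0^{2k+1}\frac{d\theta}{d\mu}\le Ke^{\A_+\alpha_-^3/\eps}\qquad\text{whenever }\theta\in J'.
\end{equation}
Otherwise there is a sequence $(q_n,\eps_n)\to(p,0)$, with tangent vectors as above, that violates \eqref{final} for $K=n$. Apply Proposition \ref{deriv} to it. In all three cases $(\bar a,\bar\delta)\ne0$, so $\rho\asymp\rho_0$. In cases (i) and (ii), $\alpha_-^3/\eps$ is bounded. In case (iii) it equals $(|\bar a|^3+o(1))/\delta$. Each case contradicts the choice of the sequence.

Along the given curve, $\theta$ therefore passes from below $J'$ to above $J'$, and it has a positive derivative wherever it lies in $J'$. So it takes each value in $J'$ exactly once. Integrating the reciprocal of \eqref{final} over $J'$ gives \eqref{width}.
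\end{proof}

\section{Further observations}\label{further}

\subsection{Umbilics without a fan}
The number $N$ depends only on the quadratic part of the fast field, and can be computed in any coordinates. The Euclidean gradient of $y^3+yx^2$ is $(2xy,x^2+3y^2)$, and its invariant lines solve $x(x^2+y^2)=0$. So $N=1$. For every universal unfolding of this germ, and every slow drift that satisfies \eqref{hyp} in the coordinates of \eqref{sys}, the exit points converge to a single point. This disproves the conjecture in \cite[Section 2.5]{JKS}. The simulation given there in its support uses the germ $y^3/3+yx^2$. For that germ the equation is $x(x^2-y^2)=0$, so $N=3$.

Both behaviors occur for open sets of metrics. For example, if $G_0$ has diagonal entries $1$ and off-diagonal entries $r\in(-1,1)$, the cubic defining the invariant lines has discriminant $(1-3r)^3(1+r)$. There is a fan for $r<1/3$, and none for $r\ge1/3$.

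\subsection{The profile in the middle of the strip}
For the system of \cite{JKS}, the constant in \eqref{width} can be computed when $\alpha=o(\eps^{1/3})$.

\begin{prop}
Let $G\equiv I$, $\alpha=o(\eps^{1/3})$ and $\theta\in J'$. Then the exit point satisfies
\[
\eps\,\frac d{d\mu}\Big(\frac1y-\frac1x\Big)\to\frac1{B_0}+\frac1{C_0}.
\]
\end{prop}

\begin{proof}
We are in case (i) of Proposition \ref{deriv}, with $\bar a=0$. The limit system consists of two uncoupled Riccati equations, in which $x$ is a function of $b=m+B_0s$ and $y$ is a function of $c=-m+C_0s$. Since $\bar z$ is central, they have a common pole. The functions $1/x$ and $1/y$ are smooth there. Both have $s$-derivative $-1/\bar\delta$, and their $m$-derivatives are $-1/(B_0\bar\delta)$ and $1/(C_0\bar\delta)$.

Let $\Theta=2u/(v^2-u^2)$, which equals $1/y-1/x$ for $a=0$. Its limiting variation at $v=R$ thus tends to $(1/B_0+1/C_0)/\bar\delta$ as $R\to\infty$. Returning to the original scale multiplies this by $\rho^{-3}$. Since $\Theta$ is a first integral of \eqref{outer}, equation \eqref{chart} gives $\frac d{d\tau}\log\hat\Theta=O(\rho/v+Q)$. By \eqref{Qdecay}, the integral of this error is arbitrarily small for large $R$. At the exit, $a=o(1)$ and $\hat a=o(\hat w)$, so we may replace $\Theta$ by $1/y-1/x$.
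\end{proof}

\subsection{Remaining cases}
Hypothesis \eqref{hyp} is necessary, apart from the degenerate case $B_0C_0=0$. Indeed, let a slow trajectory reach the origin as the slow time $t$ increases to $0$. Then $b=B_0t+o(t)$, while on the critical manifold $b\le-ay=o(t)$. So $B_0\ge0$, and likewise $C_0\ge0$.

We have not treated the case $B_0C_0=0$, nor the width of the fan in the codimension one case $N=2$. On the canard side, \eqref{width} gives the leading exponential rate but not the lower order factors.

\end{document}
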